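# Logarithmic bred vectors in a stochastic model of spatiotemporal chaos: scaling law and crossovers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bred vectors are finite perturbations of a chaotic trajectory that are periodically rescaled to an amplitude $\varepsilon$. For the geometric norm, Hallerberg, Pazó, López and Rodríguez proposed a scaling law for their growth rate in the variable $\rho=\ln^2(B/\varepsilon)/L$, where $B$ is the saturation level and $L$ the system size. We prove both asymptotes of this law, up to constants and uniformly in $\varepsilon$ and $L$, in the multiplicative noise model of perturbation growth. We then determine how the growth rate reaches the Lyapunov exponent, which the law leaves open. To leading exponential order the gap is $L^{-1}e^{-6\rho}$ until a second crossover, after which it is a power of $\varepsilon$. We compute the limiting amplitude of this power exactly.

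## I. Introduction

Lyapunov exponents (LEs) describe infinitesimal errors, whereas forecasting deals with finite ones. The breeding method [1] evolves a finite perturbation with the nonlinear dynamics and rescales it at regular intervals. Its mean growth rate, the bred exponent (BE), is a finite-size Lyapunov exponent [2]. Rescaling with the geometric norm gives logarithmic bred vectors (Log-BVs) [3].

Hallerberg, Pazó, López and Rodríguez [4] related the BE $\lambda_\varepsilon(L)$ to the largest LE $\lambda(L)$ through

$$\lambda(\infty)-\lambda_\varepsilon(L)=\frac{f(\rho)}{L},\qquad \rho=\frac{M^2}{L},\qquad M=\ln\frac B\varepsilon, \tag{1}$$

with $f\sim1/\rho$ for small $\rho$ and $f$ constant for large $\rho$. They supported Eq. (1) with simulations of the Lorenz '96 model and with a heuristic argument based on two premises. The logarithm of the leading Lyapunov vector (LV) is a Kardar-Parisi-Zhang (KPZ) surface [5], whose velocity has a $1/L$ correction [6], and perturbations saturate at a level $B$. They noted that the argument does not capture $f$ near the crossover.

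Later work on bred vectors has concentrated on norms and ensemble diversity [7–9]. The closest theory concerns KPZ surfaces bounded by a wall at a prescribed position [10–13], where scaling arguments give the analogous relation between depth and velocity. In breeding, the wall follows the mean height of the surface, so each loss of height also lowers the wall. We know of no proof of Eq. (1) in any model.

Here we study the model that consists of the two premises above. Let $p$ be the order of the first nonlinear correction to the local growth rate, and let $\Delta=\lambda(L)-\lambda_\varepsilon(L)$. We establish three regimes:

| Range ($M$, $L$ large) | Behavior of $\Delta$ |
|---|---|
| $M\ll\sqrt L$ | $M^{-2}$, up to constants |
| $\sqrt L\ll M\le pL/12$ | $L^{-1}\exp[-6\rho+o(\rho)]$ |
| $M\ge pL/12$ | $(\varepsilon/B)^p\exp[p^2L/24+o(L)]$ |

The first line proves the prediction of Ref. [4] in this model. The other two resolve the range in which that prediction is only $f\approx{\rm const}$.

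Section II defines the model, and Sec. III shows that breeding preserves order. Section IV gives estimates on the perturbation surfaces. The three theorems on BEs are proved in Sec. V, and Sec. VI concludes.

## II. The multiplicative noise model

We work on a ring of length $L\ge1$ and identify functions on it with periodic functions on $\mathbb R$. An overbar denotes the spatial mean, and ${\rm osc}\,h=\max h-\min h$. Following Ref. [5], infinitesimal perturbations $w>0$ obey the Itô equation

$$\partial_tw=\tfrac12\partial_x^2w+\xi w+\tfrac1{24}w, \tag{2}$$

where $\xi$ is unit space-time white noise. The last term sets $\lambda(\infty)=0$; another constant would shift all exponents equally. Let $Z_n$ be the solution operator from time $n$ to $n+1$, and put

$$K_nh=\ln(Z_{n-1}\cdots Z_0\,e^h).$$

With the noise extended periodically, $K_n$ also acts on nonperiodic functions $h(y)$ of at most linear growth.

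We use four known facts. For (a)–(c) see Refs. [14–16].

**(a)** The $Z_n$ are independent and identically distributed (i.i.d.). Their kernels on the ring are continuous and strictly positive, and their law is invariant under translation and transposition.

**(b)** For real $b$,
$$K_n[h+by](x)=bx+b^2n/2+\tilde K_nh(x+bn),$$
where $\tilde K_n$ is built from the sheared noise $\xi(x-bt,t)$, which is again white.

**(c)** Let $\beta$ be a standard Brownian bridge on $[0,L]$, extended periodically and independent of $\xi$. The LV surface is $S_n=K_n\beta$. For all $n$ and $x$, the profile $S_n(x+\cdot)-S_n(x)$ has the law of $\beta$. Moreover $ES_n(x)=n\lambda(L)$, and almost surely $\bar S_n/n\to\lambda(L)=-1/(2L)$.

**(d)** Let $F_t^{\mathbb R}=\ln w(0,t)$ for Eq. (2) on the infinite line, started from $w=1$. Then $P(F_t^{\mathbb R}>ut^{1/3})\le Ce^{-cu^{3/2}}$ for $t\ge1$ and $u\ge0$ [17, Theorem 1.4]. Also, $2t^{-1/3}F_t^{\mathbb R}$ converges in law to the GOE Tracy-Widom distribution [18], whose mean is $\mu=-1.2065\ldots$

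We write $F_n=K_n0$, $\phi_n=S_n-\bar S_n$ and $R_n=\max\phi_n$.

A finite perturbation evolves in one time unit as $w\mapsto Z_n s(w)$. As in a coupled map lattice, a local nonlinearity precedes the coupling. We assume that $s$ is positive and nondecreasing, $s(w)/w$ is nonincreasing, $s\le B$, and

$$s(w)=w\,[1-v(w/B)^p+o(w^p)]\qquad(w\to0),$$

with $p,v>0$. Examples are $w/(1+w/B)$, with $p=1$, and $B\tanh(w/B)$, with $p=2$.

Define $V$ by $s(Be^h)=Be^{h-V(h)}$. Then $V(h)$ and $h-V(h)$ are both nondecreasing, and

$$h^+\le V(h)\le V(0)+h^+,\qquad ce^{ph}\le V(h)\le Ce^{ph}\quad(h\le0). \tag{3}$$

Throughout, $c$ and $C$ are positive constants that depend at most on $V$ and may change from line to line.

## III. Breeding with the geometric norm

With $\|w\|_0=\exp\overline{\ln w}$, the breeding cycle is

$$w_{n+1}=\varepsilon\,\frac{Z_ns(w_n)}{\|Z_ns(w_n)\|_0}.$$

The BE is the time average of $\ln(\|Z_ns(w_n)\|_0/\varepsilon)$. Equivalently, $w_n=\varepsilon e^{H_n-\bar H_n}$, where

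$$H_{n+1}=\Psi_nH_n,\qquad \Psi_nh=\ln Z_n\,e^{\,h-V(h-\bar h-M)},\qquad \lambda_\varepsilon=\lim_{n\to\infty}\frac{\bar H_n}n. \tag{4}$$

The Log-BV surface thus meets a soft wall at height $M$ above its own mean.

The expression $u-V(u-m-M)$ is nondecreasing in both $u$ and $m$. Hence **$\Psi_n$ preserves order and commutes with the addition of constants**. The next lemma is a random version of the Collatz-Wielandt bounds for such maps [19].

**Lemma 1.** *The limit in Eq. (4) exists almost surely, is nonrandom, and does not depend on the continuous initial profile. If $H_0=S_0$, then for every $N\ge1$,*

$$0\le S_N-H_N\le\sum_{n<N}V(R_n-M), \tag{5}$$

$$\frac1NE\min(S_N-H_N)\le\Delta\le\frac1NE\max(S_N-H_N). \tag{6}$$

*Proof.* Two solutions of Eq. (4) stay within their initial uniform distance, so for existence we may take $H_0=0$. Then $\max H_n$ is subadditive, and by Kingman's theorem $\max H_n/n$ has a nonrandom limit. By Eq. (3),

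$$\max H_{n+1}-M-\max\ln(Z_n1)\le\bar H_n\le\max H_n.$$

The variables $\max\ln(Z_n1)$ are i.i.d. and integrable (by Lemma 2 below), hence $o(n)$. So $\bar H_n/n$ has the same limit.

Equation (5) follows by iterating $S_{n+1}-V(R_n-M)\le\Psi_nS_n\le S_{n+1}$. For Eq. (6), put

$$D_j=S_{(j+1)N}-\Psi_{(j+1)N-1}\cdots\Psi_{jN}S_{jN}.$$

This sequence is stationary by (c). Order preservation gives

$$\sum_{j<k}\min D_j\le S_{kN}-H_{kN}\le\sum_{j<k}\max D_j.$$

Divide by $kN$, apply the ergodic theorem, and take expectations. ∎

The existence argument also covers the hard wall $V(h)=h^+$, which replaces $h$ by $\min(h,\bar h+M)$. Call its exponent $\lambda^{\rm h}(M)$. Since $V(h)\le V(-u)+(h+u)^+$, order preservation gives

$$\lambda_\varepsilon\ge\lambda^{\rm h}(M-u)-V(-u). \tag{7}$$

## IV. Structure of the perturbation surfaces

We measure tails with the norm $\|X\|_\psi=\inf\{a>0:Ee^{|X|/a}\le2\}$. The maximum of $k$ variables has norm at most $C\ln(k+1)$ times the largest of their norms. In this section $T$ is an integer, and

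$$1\le T\le L^{3/2},\qquad\sigma=T^{1/3}.$$

### A. The main Lyapunov vector

By (c), $\phi_n$ is a centered Gaussian field with covariance

$$\Gamma(x)=\frac L{12}-\frac{x(L-x)}{2L},\qquad0\le x\le L.$$

Its maximum follows the Airy distribution [20]. We need only $ER_n\le C\sqrt L$ and Gaussian concentration, which gives, for $q,u\ge0$,

$$Ee^{qR_n}\le e^{Cq\sqrt L+q^2L/24},\qquad P(R_n>C\sqrt L+u)\le e^{-6u^2/L}. \tag{8}$$

The bridge crosses the line $u+y/\sigma$ with probability $\exp[-2u(u+L/\sigma)/L]$. Therefore

$$\beta^*_\sigma=\sup_{y\in\mathbb R}\big[|\beta(y)|-|y|/\sigma\big]\quad\text{satisfies}\quad P(\beta^*_\sigma>u)\le4e^{-2u/\sigma}. \tag{9}$$

**Lemma 2.** *The variables*

$$Y_z=\max_{0\le n\le T,\ |x-z|\le\sigma^2}|S_n(x)-S_0(z)|,\qquad Y=\max_{0\le n\le T}\ \sup_{x\in\mathbb R}\big[|S_n(x)|-|x|/\sigma\big]$$

*have $\psi$-norm at most $C\sigma$.*

*Proof. Comparison with the line.* Mollify the noise in space, with a nonnegative covariance of small support. The Feynman-Kac formula writes $e^{F_T(0)-T/24}$ as an average, over Brownian paths, of mean-one exponentials of a Gaussian field. Periodizing the noise increases the covariance of this field.

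Kahane's inequality [21] states that such an increase raises the expectation of convex functions of the average. Apply it to $-u^\theta$ and remove the mollification by $L^2$ convergence [22]. This gives

$$Ee^{\theta F_T(0)}\le Ee^{\theta F^{\mathbb R}_T}\quad(0<\theta\le1),\qquad EF_T(0)\le EF_T^{\mathbb R}. \tag{10}$$

The second inequality follows from the first by Jensen's inequality and $\theta\downarrow0$.

*Upper tail.* We have $e^{\beta(y)}\le e^{\beta^*_\sigma}(e^{y/\sigma}+e^{-y/\sigma})$. Propagate this inequality to time $T$ and raise it to the power $1/\sigma\le1$. By (b), (d), and Eqs. (9) and (10),

$$Ee^{S_T(0)/\sigma}\le2e^{1/2}\,Ee^{\beta^*_\sigma/\sigma}\,Ee^{F_T(0)/\sigma}\le C.$$

Since $ES_T(0)=-T/(2L)\ge-\sigma/2$, it follows that $E|S_T(0)|\le C_0\sigma$ for a constant $C_0$.

*Lower tail.* We use the idea of Paouris and Valettas [23]. Let $\Phi$ be the standard normal distribution function. If $X$ is a convex function of a Gaussian vector, Ehrhard's inequality implies that $u\mapsto\Phi^{-1}(P(X\le u))$ is concave. This property passes to limits in law.

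It therefore holds for $S_T(0)$. Indeed, for mollified noise, the conditional expectation of $e^{S_T(0)}$ given finitely many Gaussian coordinates of $(\xi,\beta)$ is a mixture of exponentials of affine functions. Its logarithm is convex.

By Markov's inequality, the distribution function of $S_T(0)$ is at least $3/4$ at $4C_0\sigma$ and at most $1/4$ at $-4C_0\sigma$. Concavity then yields

$$P(S_T(0)\le-u)\le\Phi\big(-u/(6C_0\sigma)\big)\qquad(u\ge4C_0\sigma).$$

Thus $\|S_T(0)\|_\psi\le CT^{1/3}$.

*Suprema.* By (c), for $0\le m,n\le T$,

$$\|S_n(x)-S_m(y)\|_\psi\le C\big(|n-m|^{1/3}+|x-y|^{1/2}\big).$$

In this metric the box defining $Y_z$ has diameter at most $3\sigma$ and is covered by $C(\sigma/u)^5$ balls of radius $u$. The chaining bound [24, Theorem 2.2.4] gives

$$\|Y_z\|_\psi\le C\int_0^{3\sigma}\ln[C(\sigma/u)^5]\,du\le C\sigma.$$

Finally,
$$Y\le\sigma+\beta^*_{2\sigma}+\sup_{j\in\mathbb Z}\big(Y_{j\sigma^2}-|j|\sigma/2\big),$$
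and a union bound over $j$ completes the proof. ∎

Taking $T=\lfloor L^{3/2}\rfloor$ and using $F_n\le S_n-\min\beta$, we obtain

$$\Big\|\max_{n\le L^{3/2}}{\rm osc}\,S_n\Big\|_\psi+\Big\|\max_{n\le L^{3/2}}\max_x F_n(x)\Big\|_\psi\le C\sqrt L. \tag{11}$$

### B. Localized perturbations

We next control the evolution of a tent-shaped surface. The method is comparison with tilted stationary solutions, in the spirit of Ref. [25].

**Lemma 3.** *(i) For each real $b$ there is a variable $X_b\ge0$ with $\|X_b\|_\psi\le C\sigma$ such that, for $a\ge0$, $0\le n\le T$ and $|x+bn|\le\sigma^2$,*

$$K_n[-a|y|](x)\ge-b^2n/2-(3+a\sigma+2|b|\sigma)X_b. \tag{12}$$

*(ii) Let $U_n=K_n[-3|y|/\sigma]$. Let $X$ be the smallest number such that, for all $0\le n\le T$, one has $U_n\le X$ on $\mathbb R$ and $U_n\ge-X$ on $[-\sigma^2,\sigma^2]$. Then $X\ge0$ and $\|X\|_\psi\le C\sigma$.*

*Proof.* By (b),
$$S^b_n(x):=K_n[\beta+by](x)=bx+b^2n/2+\tilde S^b_n(x+bn),$$
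where $\tilde S^b$ is a copy of $S$ started from $\beta$. Let $Y^b$ be its variable $Y$, so that $Y^b\ge\beta^*_\sigma$. Set

$$X_b=6\sigma+Y^b+Y^{b+1/\sigma}+Y^{b-1/\sigma}.$$

For $|x+bn|\le\sigma^2$, substitution gives

$$S_n^b(x)\ge-\tfrac12b^2n-|b|\sigma^2-Y^b-\sigma,\qquad S_n^{b\pm1/\sigma}(x)-S_n^b(x)\le\tfrac92\sigma+Y^b+Y^{b\pm1/\sigma}.$$

Let $Q$ be the probability measure on $y\in\mathbb R$ proportional to $e^{\beta(y)+by}$ times the propagator from $(y,0)$ to $(x,n)$. Jensen's inequality and the second bound give

$$Q[|y|]\le\sigma\ln Q[e^{y/\sigma}+e^{-y/\sigma}]\le\sigma X_b.$$

A second use of Jensen's inequality gives

$$K_n[-a|y|](x)\ge S^b_n(x)-Q[a|y|+\beta(y)+by]\ge S^b_n(x)-Y^b-(a\sigma+|b|\sigma+1)X_b.$$

Together with the first bound, this proves (i).

Part (i) with $b=0$ gives the lower bound needed in (ii). For the upper bound, note that $-3|y|/\sigma\le Y^0+\beta(y)\pm2y/\sigma$ for either sign. Choosing the sign opposite to that of $x$ gives

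$$U_n(x)\le Y^0+Y^{2/\sigma}+Y^{-2/\sigma}+4\sigma.\qquad∎$$

## V. Bred exponents

### A. The scaling law

**Theorem 1.** *There are constants $M_0$ and $C$ such that, for all $L\ge1$ and $M\ge M_0$,*

$$\max\Big\{\frac1{2L},\frac{0.03}{M^2}\Big\}\le\lambda(\infty)-\lambda_\varepsilon(L)\le C\Big(\frac1L+\frac1{M^2}\Big). \tag{13}$$

Thus $L[\lambda(\infty)-\lambda_\varepsilon(L)]$ lies between two constant multiples of $1+1/\rho$.

*Proof of the lower bound.* Equation (5) gives $\lambda_\varepsilon\le-1/(2L)$.

After saturation at time $n$, the surface lies below the constant $\bar H_n+M$. Hence $\bar H_{n+T}-\bar H_n-M$ is at most a copy of $\bar F_T$, and the copies for disjoint time intervals are independent. By the law of large numbers and Eq. (10), whose proof does not restrict $T$,

$$T\lambda_\varepsilon\le M+EF_T^{\mathbb R}.$$

By (d) and Fatou's lemma, $\limsup T^{-1/3}EF_T^{\mathbb R}\le\mu/2$. The choice $T=\lceil(3M/|\mu|)^3\rceil$ gives

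$$\lambda_\varepsilon\le-\frac{|\mu|^3/54-o(1)}{M^2}\qquad(M\to\infty),$$

uniformly in $L$. Here $|\mu|^3/54>0.032$.

*Proof of the upper bound.* By Eq. (7) with $u=M/2$, it suffices to treat the hard wall. We control the motion of the wall through a soft minimum of the surface.

Fix $T\le L^{3/2}$ and $\sigma=T^{1/3}$. By Lemma 3 there is a constant $c_1>0$ such that $\theta=c_1/\sigma$ satisfies $Ee^{2\theta X}\le2$. Define

$$h^\flat(x)=\inf_{y\in\mathbb R}\big[h(y)+3|x-y|/\sigma\big],\qquad m(h)=-\frac1\theta\ln\overline{e^{-\theta h^\flat}}.$$

Jensen's inequality gives $m(h)\le\bar h$.

Start from any $H_0$, shifted so that $m(H_0)=0$, and put $g=\min(H_0^\flat,0)$. Then $g\le H_0$, the function $g$ is $(3/\sigma)$-Lipschitz, and $\overline{e^{-\theta g}}\le2$. Let $\nu$ be the first time at which $\bar H_n<-M$, or $T$ if that is earlier. At all times $n<\nu$ the wall is at a nonnegative height.

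Let $U^z_n$ and $X^z$ be the quantities of Lemma 3(ii) for the tent centered at $z$. We claim that

$$H_n\ge g(z)-X^z+U^z_n\qquad(0\le n\le\nu).$$

At $n=0$ this follows from the Lipschitz property. The right side is never positive, so for $n<\nu$ it also lies below $\min(H_n,\bar H_n+M)$. Applying the linear evolution proves the claim by induction.

In particular, for $n\le\nu$ and $|y-z|\le\sigma^2$,

$$e^{-\theta H_n(y)}\le G(z):=e^{-\theta g(z)+2\theta X^z}.$$

The function $G$ is periodic and $G\ge1$. Since $X^z$ depends only on the future noise, $E\bar G\le4$. Averaging the last inequality over $|z-y|\le\sigma^2$ gives

$$e^{-\theta H_\nu^\flat(x)}=\sup_ye^{-\theta H_\nu(y)-3\theta|x-y|/\sigma}\le\frac{e^{3c_1}}{2\sigma^2}\int_{\mathbb R}G(z)e^{-3\theta|x-z|/\sigma}dz.$$

Now average over $x$. The loss $\zeta=[m(H_0)-m(H_\nu)]^+$ satisfies

$$Ee^{\theta\zeta}\le\frac{e^{3c_1}}{3c_1}E\bar G\le C_1:=\frac{4e^{3c_1}}{3c_1}.$$

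Put $A=c_1^{-1}\ln(2C_1)$ and suppose that $M\ge A\sigma$. Then $E\zeta\le A\sigma$. The event $\nu<T$ forces $\zeta>M$, so it has probability at most $C_1e^{-\theta M}\le1/2$. Hence $E\nu\ge T/2$.

These estimates do not depend on $H_0$, so we can repeat the construction from time $\nu$ indefinitely. The losses and durations have uniformly bounded conditional second moments. The martingale law of large numbers and $\bar H\ge m(H)$ give

$$\lambda^{\rm h}(M)\ge-\frac{A\sigma}{T/2}=-\frac{2A}{\sigma^2}.$$

For $M\ge A$, take $T=\lfloor\min(M/A,\sqrt L)^3\rfloor$ to conclude. ∎

### B. Convergence of the bred exponent to the Lyapunov exponent

For large $\rho$, Eq. (13) is dominated by the finite-size term of the LE itself. To isolate the effect of the amplitude, define

$$M_*=\min\Big(M,\frac{pL}{12}\Big),\qquad r=\frac{M_*^2}L,$$

$$I=6r+p(M-M_*)=\begin{cases}6\rho,&M\le pL/12,\\ pM-p^2L/24,&M\ge pL/12.\end{cases}$$

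**Theorem 2.** *There are constants $r_0$ and $C$ such that, whenever $M>0$ and $r\ge r_0$,*

$$e^{-I-Cr^{5/6}}\le L\,\Delta\le e^{-I+Cr^{1/2}}. \tag{14}$$

The two terms of $I$ have a simple meaning. The first is the cost of a fluctuation that lifts the LV surface a height $M_*$ above its mean. The second measures the damping felt at that height. Beyond $M=pL/12$, the dominant fluctuations no longer reach the wall.

In the proof we take $r_0$ large. Since $r\le p^2L/144$, this makes $L$ large as well.

#### 1. Upper bound for $r\ge\ln^2L$

Equations (5) and (6) with $N=1$ give $\Delta\le EV(R_0-M)$. By Eq. (3), $V(h)\le C(1+1/q)e^{qh}$ for $0<q\le p$. Take $q=12M_*/L$, for which $qM-q^2L/24=I$, $q\sqrt L=12\sqrt r$ and $1/q\le\sqrt L$. Equation (8) gives

$$L\Delta\le CL^{3/2}e^{-I+C\sqrt r}.$$

This suffices because $\ln L\le\sqrt r$.

#### 2. Upper bound for $r<\ln^2L$

Here $r=\rho$ and $I=6\rho$. In Eq. (7) take $u=\sqrt L$. The error is $V(-\sqrt L)\le Ce^{-p\sqrt L}\le e^{-6\rho}/L$. It remains to treat the hard wall at height $M'=M-\sqrt L$.

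We first estimate how often the LV reaches this wall. Take $T=\lfloor(\sqrt L/\rho)^3\rfloor\ge1$ and cover the ring by $C\rho^2$ of the boxes in Lemma 2. For a sufficiently large constant $A'$,

$$P\Big(\max_{n\le T}\max_x|S_n(x)-S_0(x)|>A'\sqrt L\Big)\le C\rho^2e^{-cA'\rho}\le e^{-6\rho}.$$

Outside this event, $R_n\le R_0+2A'\sqrt L$ for all $n\le T$. Equation (8) then gives

$$P\Big(\max_{n\le T}R_n>M'\Big)\le P_*:=e^{-6\rho+C\sqrt\rho}.$$

Set $N=T\lfloor1/(2P_*)\rfloor$. Let $\nu$ be the first $n\ge0$ with $R_n>M'$, or $N$ if that is earlier. By stationarity and a union bound, $P(\nu<N)\le1/2$. Thus $E\nu\ge N/2$.

Below the current bred surface, place a fresh bridge $S_0$, shifted so that its maximum equals $\min H$. Until time $\nu$, the hard-wall dynamics evolves this bridge linearly. So $\min H$ changes by at least $\min S_\nu-\max S_0$. Repeating with independent bridges produces i.i.d. cycles, and

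$$\lambda^{\rm h}(M')\ge\frac{E[\min S_\nu-\max S_0]}{E\nu}. \tag{15}$$

To evaluate the numerator we use a corrector of the kind constructed by Gu and Komorowski [14]. With $\beta'$ an independent bridge, put

$$\chi(h)=E_{\beta'}\ln\frac{\int e^{h+\beta'}}{\int e^{\beta'}},$$

where the integrals are over the ring. Clearly $\min h\le\chi(h)\le\max h$. Also $\int e^{\beta'}Z_0e^h=\int e^hZ_0^{\mathsf T}e^{\beta'}$, and $Z_0^{\mathsf T}e^{\beta'}$ has the law of $e^{S_1}$ by (a). Hence (c) gives $E\chi(K_1h)=\chi(h)+\lambda(L)$.

It follows that $\chi(S_n)-n\lambda(L)$ is a martingale. Optional stopping in Eq. (15) yields

$$\lambda(L)-\lambda^{\rm h}(M')\le\frac4N\,E\max_{n\le N}{\rm osc}\,S_n.$$

The interval $[0,N]$ is covered by $Ce^{6\rho}$ intervals of length $\lfloor L^{3/2}\rfloor$. By Eq. (11), the expectation is at most $C\rho\sqrt L$. Since $N\ge cL^{3/2}/(\rho^3P_*)$, the right side is at most $C\rho^4P_*/L$, as required.

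#### 3. Lower bound

We construct an event on which a single saturation step lowers the whole later surface. It consists of a high peak of the LV, followed by a realization of the noise that lets this peak dominate the ring.

*The peak.* Write $\phi=\phi_0$ and
$$\phi(x)=\phi(0)\,\frac{\Gamma(x)}{\Gamma(0)}+\phi^\perp(x).$$
The field $\phi^\perp$ is independent of $\phi(0)$. For a constant $C_2$, we have $\max|\phi^\perp|\le C_2\sqrt L$ with probability at least $1/2$.

Put $M_1=M_*+r^{1/3}\sqrt L$, and let $\mathcal E$ be the event

$$M_1\le\phi(0)\le M_1+\sqrt L,\qquad\max|\phi^\perp|\le C_2\sqrt L.$$

Since $\phi(0)$ is Gaussian with variance $L/12$,

$$P(\mathcal E)\ge e^{-6r-Cr^{5/6}}. \tag{16}$$

The periodic extension of $\Gamma$ satisfies $\Gamma(y)/\Gamma(0)\ge1-6|y|/L$ on $\mathbb R$. Thus on $\mathcal E$,

$$\phi(y)\ge M_1-C_2\sqrt L-a|y|,\qquad a=18\sqrt{r/L}. \tag{17}$$

*The noise.* Take $T=\lfloor L^{3/2}r^{-3/10}\rfloor\ge1$, so that $\sigma$ is of order $r^{-1/10}\sqrt L$. Apply Eq. (12) with $n=T$ and $b=-j/\sigma$, for $0\le j\le L/\sigma^2$. The intervals $|x-j\sigma^2|\le\sigma^2$ cover $[0,L]$, and there are at most $Cr^{1/5}$ of them. For these values,

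$$a\sigma+|b|\sigma\le Cr^{2/5},\qquad b^2T\le Cr^{2/5}\sigma,$$

and $\max_bX_b\le C\sigma\ln r$ with probability at least $3/4$. Together with Eq. (11), this shows that with probability at least $1/2$,

$$\min_{0\le x\le L}K_T[-a|y|](x)\ge-Cr^{3/10}\sqrt L\,\ln r,\qquad\max F_T\le C\sqrt L. \tag{18}$$

The event (18) involves only the noise, so it is independent of $\mathcal E$.

*The loss.* Suppose both events occur, and let $J=\{\phi\ge M_*+\sqrt L\}$. By Eqs. (17) and (18),

$$K_T\phi\ge M_*+\sqrt L\,\big(r^{1/3}-Cr^{3/10}\ln r\big)$$

on the whole ring. Initial points outside $J$ contribute at most $e^{M_*+C\sqrt L}$ to $e^{K_T\phi(x)}$. For large $r_0$, their share is therefore at most $\delta=e^{-\sqrt L}$, at every $x$.

Start from $H_0=S_0$. On $J$, the first saturation step multiplies $e^{H_0}$ by at most $e^{-V_*}$, where $V_*=V(M_*+\sqrt L-M)$. Later saturation steps only lower the surface. Consequently

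$$\min(S_T-H_T)\ge\ell:=-\ln\big[\delta+(1-\delta)e^{-V_*}\big].$$

Since $S_T\ge H_T$ always, Eq. (6) gives

$$\Delta\ge\frac{\ell\,P(\mathcal E)}{2L^{3/2}}.$$

If $M_*=M$, then $V_*\ge\sqrt L$, so $\ell\ge\sqrt L-\ln2$. Equation (16) gives the claim.

If $M_*<M$, then Eq. (3) gives $\ell\ge(1-\delta)(1-e^{-V_*})\ge ce^{-p(M-M_*)}$. In this case $r=p^2L/144$, so the remaining factor $L^{-1/2}$ is absorbed in $e^{-Cr^{5/6}}$. ∎

### C. The small-amplitude limit

At fixed $L$, the prefactor of the final power law can be found exactly.

**Theorem 3.** *For every $L\ge1$, one has $\lim_{\varepsilon\to0}(B/\varepsilon)^p\Delta=v\,\mathcal A(L)$, where*

$$\mathcal A(L)=L\,e^{p^2L/24}\,E\left[\left(\int_0^Le^{\sqrt2\,\beta(x)-px(L-x)/(2L)}\,dx\right)^{-1}\right]. \tag{19}$$

*Moreover,*

$$\mathcal A(L)\sim\frac{p^2}{4(p+1)}\,L\,e^{p^2L/24}\qquad(L\to\infty). \tag{20}$$

*Proof.* Fix $N$ and take $H_0=S_0$. Let $Q^x$ be the probability measure on paths $(\gamma_0,\dots,\gamma_N=x)$ on the ring with density proportional to $e^{S_0(\gamma_0)}\prod_{n<N}Z_n(\gamma_{n+1},\gamma_n)$. Equation (4) reads

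$$e^{H_N(x)-S_N(x)}=Q^x\Big[\exp\Big(-\sum_{n<N}V\big(H_n(\gamma_n)-\bar H_n-M\big)\Big)\Big].$$

As $M\to\infty$, Eq. (5) shows that $H_n\to S_n$ uniformly. Therefore, uniformly in $x$,

$$e^{pM}(S_N-H_N)(x)\to v\,W_N(x),\qquad W_N(x)=\sum_{n<N}Q^x\big[e^{p\phi_n(\gamma_n)}\big].$$

The convergence is dominated by the integrable variable $C\sum_{n<N}e^{pR_n}$. By Eq. (6), every limit point of $e^{pM}\Delta/v$ lies between $N^{-1}E\min W_N$ and $N^{-1}E\max W_N$.

We compare these two bounds using Sinai's backward Markov chain [26]. Under $Q^x$, the step from $\gamma_{j+1}$ to $\gamma_j$ has density at least $\kappa_je^{S_j}/\int e^{S_j}$. Here $\kappa_j>0$ is the ratio of the minimum to the maximum of the kernel $Z_j$. Each such step contracts oscillations by the factor $1-\kappa_j$. The $\kappa_j$ with $j\ge n$ are i.i.d. and independent of $S_n$, so

$$E\,{\rm osc}\,W_N\le Ee^{pR_0}\sum_{k\ge1}(1-E\kappa_0)^k<\infty,$$

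uniformly in $N$.

We may therefore evaluate the limit with any average of $W_N$ over $x$. Choose the weight $e^{S_N+\beta'}$, with $\beta'$ an independent bridge. Then $\gamma_n$ has density proportional to $e^{S_n}\,Z_n^{\mathsf T}\cdots Z_{N-1}^{\mathsf T}e^{\beta'}$. By (a) and (c), the second factor is proportional to the exponential of a bridge independent of $S_n$. Each term of $W_N$ thus has the same expectation,

$$\mathcal A=E\,\frac{\int e^{p\phi_0+\beta+\beta'}}{\int e^{\beta+\beta'}}=L\,E\,\frac{e^{p\phi_0(0)}}{\int e^{\beta+\beta'}},$$

where the last step uses translation invariance. Letting $N\to\infty$ identifies the limit as $v\mathcal A$.

By the Cameron-Martin formula, the weight $e^{p\phi_0(0)}$ contributes its mean $e^{p^2L/24}$ and shifts $\beta(x)$ by $p[\Gamma(x)-\Gamma(0)]$. Since $\beta+\beta'$ has the law of $\sqrt2\,\beta$, we obtain Eq. (19).

As $L\to\infty$, the bridge near its two ends converges to two independent Brownian motions. The drift in Eq. (19) is at most $-p\min(x,L-x)/4$. By Eq. (9), which holds for every $\sigma>0$, the part of the integral farther than $k$ from both ends tends to zero in probability as $k\to\infty$, uniformly in $L$.

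The integral hence converges in law to a sum of two independent copies of $\int_0^\infty e^{\sqrt2\,\mathcal B(x)-px/2}dx$, with $\mathcal B$ a Brownian motion. By Dufresne's identity [27], these copies are $1/g_1$ and $1/g_2$, where the $g_i$ are gamma variables of shape $p/2$.

The reciprocal of the integral is at most $\exp(p/2+\sqrt2\max_{[0,1]}|\beta|)$, which is uniformly integrable. So the expectation in Eq. (19) tends to $E[g_1g_2/(g_1+g_2)]$. The ratio $g_1/(g_1+g_2)$ is a beta variable independent of $g_1+g_2$, and therefore

$$E\,\frac{g_1g_2}{g_1+g_2}=\frac{p}{4(p+1)}\cdot p.$$

This proves Eq. (20). ∎

## VI. Conclusions

In the multiplicative noise model, breeding with the geometric norm preserves order. This property leads to two-sided bounds that establish both asymptotes of the law proposed in Ref. [4], and it determines how the plateau is approached. For $\rho$ large and $M\le pL/12$,

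$$L\,[\lambda(\infty)-\lambda_\varepsilon(L)]=\tfrac12+\exp\big[-6\rho+O(\rho^{5/6})\big].$$

The coefficient 6 does not depend on the form of the saturation. For smaller amplitudes, the correction is no longer governed by $\rho$ alone and becomes a power of $\varepsilon$.

In terms of the mean squared width $\mathcal W^2=L/12$ of the LV surface, the exponent $6\rho$ equals $M^2/(2\mathcal W^2)$. We expect this form to carry over to deterministic systems whose LV is in the KPZ class. The second crossover, at $M=p\mathcal W^2$, involves slopes of order one, so its position need not be universal.

The theorems concern the stochastic model, and their extension to the Lorenz '96 equations remains a conjecture. We have also not shown that $L[\lambda(\infty)-\lambda_\varepsilon(L)]$ converges at fixed $\rho$. Theorems 1 and 2 constrain all of its limit points, but the exact form of $f$ for $\rho$ of order one is still open.
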